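\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\p}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\eps}{\varepsilon}

\title{The Optimal Error Term in the Variational Principle for Domino Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cohn, Kenyon, and Propp showed that the logarithm of the number of domino tilings of a region of size $n$ is the maximum of an entropy integral, up to an error $o(n^2)$. We prove that the error is $O(L\log L)$ for every simply-connected region of perimeter $L$, with an absolute constant, whenever the boundary heights are specified to within $O(1)$. No assumption is made on the region or on its limit shape. The bound is optimal: the surface-order estimate $O(L)$ is false. We also estimate the number of tilings that lie near a given Lipschitz surface.
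\end{abstract}

\maketitle

\section{Introduction}

\subsection{Description of results}

Let $R$ be a finite, simply-connected union of lattice squares, and let $Z(R)$ be the number of ways to tile it by dominos. For a large square, the formula of Kasteleyn \cite{Kast} and Temperley and Fisher \cite{TF} expresses $\log Z(R)$ as a multiple of the area plus a correction proportional to the perimeter. For other shapes even the leading term changes, and it was found by Cohn, Kenyon, and Propp \cite{CKP}. Call a function $f$ on $R$ \emph{admissible} if it is locally Lipschitz with constant $2$ for the sup norm, and put
\[
E(f)=\frac12\iint_R\ent(\nabla f),
\]
where $\ent$ is the entropy per domino at a given tilt. Their theorem says that, for regions of size $n$ approaching a fixed shape, $\log Z(R)$ is within $o(n^2)$ of the maximum of $E$ subject to the boundary heights. We find the true size of this error. Throughout, $C$ denotes an absolute constant.

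\begin{thm}\label{main}
Let $R$ be a simply-connected, tileable lattice region of perimeter $L$, and let $K\ge1$. Let $g$ be an admissible function that is within $K$ of the boundary heights of $R$. Then
\[
\bigl|\log Z(R)-\max\{E(f): f\text{ admissible},\ f=g\text{ on }\p R\}\bigr|\le CKL\log L .
\]
The order $L\log L$ cannot be improved for bounded $K$.
\end{thm}

In the setting of \cite{CKP} one fixes a domain $R^*$ and the entropy maximizer $f$ on it. Suppose $R_n\subset nR^*$ has perimeter $O(n)$, omits area $O(n)$, and has boundary heights within $O(1)$ of $nf(\cdot/n)$. A maximizer restricts to a maximizer, so
\[
\log Z(R_n)=\frac{n^2}2\iint_{R^*}\ent(\nabla f)+O(n\log n).
\]

The main theorem of \cite{CKP} also counts the tilings near an arbitrary surface. Let $Z(R;g,r)$ be the number of tilings whose height function is everywhere within $r$ of $g$.

\begin{thm}\label{near}
With $R$, $g$, $K$ as above and $r\ge K$, put $L_r=L+\operatorname{area}(R)/r$. Then
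\begin{align*}
\log Z(R;g,Cr)&\ge E(g)-CKL_r\log L,\\
\log Z(R;g,r)&\le\max\{E(f): f\text{ admissible},\ |f-g|\le Cr\}+CL_r\log L.
\end{align*}
\end{thm}

For $r=\delta n$ with $\delta$ and $K$ fixed, the error is again $O(n\log n)$. It remains $o(n^2)$ as long as $r/\log n\to\infty$.

\subsection{Interpretation and earlier work}

One expects a free energy to have a correction of surface order, so the logarithm needs an explanation. It comes from tilts on the edge of the allowed range. Such a tilt has entropy zero, but a bounded change in the boundary heights can release one defect on each of $n$ lines, and each defect has about $n$ possible positions. Theorem~\ref{main} says that nothing worse can happen.

The variational principle has been extended to periodic graphs, other random surfaces, and multiply-connected domains \cite{KOS,Sh,Ku}, with error $o(n^2)$. Finer expansions are known for regions with special structure, notably Temperleyan rectilinear polygons \cite{K1} and, for lozenges, gluings of trapezoids under an off-criticality assumption \cite{BGG}. The closest result for general boundary data that we know is Aggarwal's effective form of the limit shape theorem for lozenges \cite{Ag}. It has relative error $(\log n)^{-c}$, and $n^{-c}$ when there are no frozen facets. We know of no earlier power saving in the count for general regions. Our results concern the counting half of the theorem of \cite{CKP}; we do not study the rate in its law of large numbers.

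\subsection{Sketch of proof}

Cutting $R$ into nearly planar patches loses the total length of the cuts, which is too much. We instead compare $\log Z$ from both sides with $E(h)$, for one function $h$ that maximizes a regularized entropy. Its graph is almost a saddle surface, and this bounds its second derivatives however complicated the frozen regions may be. (The sign of the Hessian determinant is also used in the regularity theory of De~Silva and Savin \cite{DS}.) For the lower bound we turn $h$ into a fractional matching and apply an exact inequality. For the upper bound we use $\nabla h$ to choose an external field, and estimate the norm of the transfer matrix of each diagonal row.

We write $u\ls v$ for $u\le Cv$, and $u\approx v$ if also $v\ls u$. We may assume that $L$ is large.

\subsection{Height functions}

As in the correspondence with alternating sign matrices \cite{EKLP}, we record heights only at lattice points with even coordinate sum. After a rotation by $45^\circ$ and a scaling, these points form $\Z^2$, with coordinates $z=(x,t)$. Call the unit squares of this lattice \emph{cells}. Each original square has one diagonal that is an edge of $\Z^2$. Thus a domino is a corner of a cell, and we say that the cell \emph{uses} the two sides meeting there.

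Let $u_T,u_B,u_R,u_L\in\{0,1\}$ record whether a cell uses its top, bottom, right, and left sides. The height increments along these sides, directed rightwards or upwards, are
\begin{equation}\label{incr}
u_T-\tfrac12,\qquad \tfrac12-u_B,\qquad u_R-\tfrac12,\qquad \tfrac12-u_L .
\end{equation}
Up to sign this is a quarter of the usual height function. We extend functions on $\Z^2$ bilinearly to cells. In these coordinates, ``admissible'' means that the gradient lies in $Q=[-\frac12,\frac12]^2$, and $E(f)=\int\ent(\nabla f)$.

Let $\Omega$ be a finite union of cells and $d(z)=\dist(z,\p\Omega)$. We say $\Omega$ has \emph{size} $L$ if it fits in a square of side $L$, the union of the remaining closed cells is connected, and
\[
\operatorname{area}\{z\in\R^2:d(z)\le r\}\le Lr\qquad(1\le r\le L).
\]
Fix a smooth function $y\le1$ with $y\approx1/(1+d)$ and $|\nabla y|\ls y^2$. Then
\begin{equation}\label{inty}
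\int_\Omega y\ls L\log L .
\end{equation}
If $b$ is the restriction of a height function to $\p\Omega$, let $Z(\Omega,b)$ count the arrangements of dominos in the cells of $\Omega$ with boundary heights $b$. These are the perfect matchings of a subgraph of the square grid.

\subsection{Entropy}

Let $\Lambda(u)=-\int_0^u\log(2\sin\pi v)\,dv$, so that $\Lambda(1-u)=-\Lambda(u)$. Given $p$ in the interior of $Q$, put positive numbers $q_{\pm\pm}$ at the corners of a cell. Require that their sums along the top, bottom, right, and left be $\frac12+p_1$, $\frac12-p_1$, $\frac12+p_2$, $\frac12-p_2$, and that the products of $\sin\pi q$ over the two diagonals agree. By \cite{CKP}, $\ent(p)=\sum\Lambda(q_{\pm\pm})$. This function is continuous, concave, and non-negative on $Q$. Write
\begin{gather*}
B=-\nabla\ent(p),\quad c_i=\cos\pi p_i,\quad s_i=\sin\pi p_i,\quad X=s_1s_2,\quad s=\sqrt{1-X^2},\\
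\eta_i=c_i/s,\qquad a=\eta_1\eta_2,\qquad m=\min(c_1,c_2).
\end{gather*}
Then $m$ measures the distance to $\p Q$, and $s\approx\max(c_1,c_2)$ the distance to its corners. Also $\max(\eta_1,\eta_2)\approx1$ and $a\approx m/s$.

Apply Ptolemy's theorem and the law of cosines to the cyclic quadrilateral with sides $\sin\pi q_{\pm\pm}$. This gives
\begin{equation}\label{flat}
\sin^2\pi q_{\pm\pm}=\tfrac12c_1c_2e^{\pm B_1\pm B_2},\qquad s_1=\tanh B_1\cosh B_2,\qquad s_2=\tanh B_2\cosh B_1.
\end{equation}
Hence $\cosh B_i=1/\eta_i$, $\tanh B_1=s_1\eta_2$, $\tanh B_2=s_2\eta_1$, $X=\sinh B_1\sinh B_2$, and $q_{\pm\pm}\gs m$. Moreover
\begin{equation}\label{hess}
A:=-D^2\ent=\frac\pi s\begin{pmatrix}c_2/c_1&-X\\-X&c_1/c_2\end{pmatrix}.
\end{equation}
The Legendre transform $N(B)=\max_{p\in Q}(\ent(p)+B\cdot p)$ is the free energy of the torus with edge weights $e^{(\pm B_1\pm B_2)/2}$ \cite{CKP,KOS}. After one of its two integrations, that formula reads
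\begin{equation}\label{ronkin}
N(B)=\frac1{2\pi}\int_0^\pi\log\Bigl(2\max_\pm e^{\pm B_1}(\cosh B_2\mp\cos k)\Bigr)dk .
\end{equation}

\subsection{The variational principle}

Let $V(g)$ be the maximum of $E$ over admissible functions on $\Omega$ that equal $g$ on $\p\Omega$. Both theorems follow from the next one.

\begin{thm}\label{cells}
If $\Omega$ has size $L$, $K\ge1$, and $g$ is admissible with $|g-b|\le K$ on $\p\Omega$, then $|\log Z(\Omega,b)-V(g)|\ls KL\log L$.
\end{thm}

\begin{proof}[Proof of Theorems \ref{main} and \ref{near}]
Let $\Omega$ consist of the cells all four of whose sides belong to $R$. It has size $O(L)$, and $R\setminus\Omega$ has area $O(L)$. The dominos outside $\Omega$ can be arranged in $e^{O(L)}$ ways. Each arrangement that occurs gives a function $b$ that is within $O(K)$ of every admissible function equal to $g$ on $\p R$. Applying Theorem~\ref{cells} to the maximizer gives the estimate in Theorem~\ref{main}.

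For sharpness take $\Omega=[0,n]^2$ with $n$ even, and consider
\[
H(i,j)=j/2+\tfrac12\mathbf 1_{i\text{ even}}-\mathbf 1_{j\ge\tau_i},
\]
where $1\le\tau_i\le n/2$ for even $i$ and $n/2<\tau_i\le n$ for odd $i$. All increments are $\pm\frac12$, so these are height functions. Fixing $\tau_0$ and $\tau_n$ leaves $(n/2)^{n-1}$ of them with the same boundary values. They give tilings of one region, an Aztec diamond with some of its notches filled. The function $g=t/2$ is within $O(1)$ of its boundary heights, is the only admissible function with its own boundary values, and has $E(g)=0$.

For Theorem~\ref{near}, delete from the first $\Omega$ every $\lceil r\rceil$-th row and column, choosing their positions so that $O(L_r)$ cells are lost. The result has size $O(L_r)$, and its boundary values determine every admissible function to within $O(r)$. By \cite[Proposition 3.2]{CKP}, some tiling of $R$ has its heights within $O(K)$ of $g$. Apply Theorem~\ref{cells} to its boundary values for the lower bound, and to each of the $e^{O(L_r)}$ possible boundary values for the upper bound.
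\end{proof}

In Section~\ref{proofsec} we deduce Theorem~\ref{cells} from the following fact, whose proof occupies Sections~\ref{pdesec} and~\ref{detsec}.

\begin{prop}\label{key}
There is an admissible $h$ on $\Omega$, with $|h-b|\ls1$ on $\p\Omega$, such that both $\log Z(\Omega,b)$ and $V(h)$ are at most $E(h)+CL\log L$, and
\begin{equation}\label{mixed}
\int_{\Omega\cap\{d>1\}}\frac{h_{xt}^2}{m(\nabla h)+y}\ls L\log L .
\end{equation}
\end{prop}

\section{Analytic Results on the Entropy Functional}

Here $\Omega$ is any finite union of cells, and $b$ is the restriction of an admissible function to the lattice points of $\p\Omega$. Its extremal lattice extensions are
\[
F^+(v)=\min_w\bigl(b(w)+\tfrac12\dist(w,v)\bigr),\qquad F^-(v)=\max_w\bigl(b(w)-\tfrac12\dist(w,v)\bigr),
\]
with distances measured along sides of cells of $\Omega$. We show that a surface has little entropy where it is close to one of these.

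\begin{lem}\label{extreme}
For admissible $f$ and $K\ge1$, the integral of $\ent(\nabla f)$ over the set $\{|f-F^\pm|\le K\}$ is $\ls K\int_\Omega(1+d)^{-1}$.
\end{lem}

\begin{proof}
Consider $F^+$. For an interior lattice point $v$, let $w(v)$ be the nearest minimizing $w$, with ties broken by a fixed order. No shortest path from $w(v)$ to $v$ returns to $\p\Omega$, since that would give a nearer minimizer. We can therefore exchange consecutive perpendicular steps of such a path at will. It follows that these paths are monotone and fill a rectangle. Every lattice point $v'\ne w(v)$ of the rectangle has $w(v')=w(v)$, because a minimizer for $v'$ is one for $v$.

Fix $w$, say $w=0$, and a closed quadrant, say $x,t\ge0$. The points $v$ of the quadrant with $w(v)=0$ form, together with $0$, a Young diagram. Let $Y$ be the union of the unit squares centered at these $v$. The sets $Y$ have bounded overlap and cover $\{d\ge1\}\cap\Omega$. On $Y$ the function $\varphi=b(0)+(x+t)/2-f$ increases in both variables, and $|\varphi|\ls K$ on our set.

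Suppose $B_1,B_2>0$ and $(e^{B_1}-1)(e^{B_2}-1)=2$. Then \eqref{ronkin} gives $N(B)=(B_1+B_2)/2$, so $\ent(\nabla f)\le B_1\varphi_x+B_2\varphi_t$. Take
\[
B_1=\log\Bigl(1+\sqrt2\,\frac{x+1}{t+1}\Bigr),\qquad B_2=\log\Bigl(1+\sqrt2\,\frac{t+1}{x+1}\Bigr).
\]
Along a horizontal section of $Y$, the integral of $B_1\varphi_x$ over our set is
\[
\ls K\max B_1\ls K\int\frac{dx}{x+t+2},
\]
where the maximum and the integral are over the section. The same holds for vertical sections, and $x+t+2\gs1+d$.
\end{proof}

\begin{cor}\label{stable}
If $g,g'$ are admissible and $|g-g'|\le K$ on $\p\Omega$, with $K\ge1$, then $|V(g)-V(g')|\ls K\int_\Omega(1+d)^{-1}$.
\end{cor}

\begin{proof}
Truncate a maximizer for $g$ between the least and greatest admissible extensions of $g'|_{\p\Omega}$. These differ by $O(1)$ from the functions $F^\pm$ for $g'$. Lemma~\ref{extreme} bounds the entropy on the set where the truncation acts.
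\end{proof}

\section{Combinatorial Results on Entropy}

Our tool for the lower bound is a planar analogue of the inequalities of Schrijver \cite{Sc} and Gurvits \cite{Gu}, with the local entropy of Kenyon's isoradial formula \cite{K2} on the right. The proof evaluates the state sum of Murakami, Ohtsuki, and Yamada \cite{MOY} at a root of unity, in the ladder form of Cautis, Kamnitzer, and Morrison \cite{CKM}.

\begin{prop}\label{lob}
Let $q_e\ge0$ be weights on the edges of a finite subgraph of the square grid, with sum $1$ at each vertex. Then the number $Z$ of perfect matchings satisfies $\log Z\ge\sum_e\Lambda(q_e)$.
\end{prop}

\begin{proof}
By continuity we may take $q_e=n_e/n$ with integers $n_e$, and $n$ large. We bound the number $\mathcal C\le Z^n$ of $n$-tuples of matchings, regarded as colors, that use each edge $e$ exactly $n_e$ times.

Give each maximal vertical path of the graph (possibly a single vertex) a \emph{site}, which holds a set of colors. Order the sites by column, and sweep the rows upwards. Just above a black vertex the site holds the colors of the edge going up, and just above a white vertex it holds the complementary set. A site starts full or empty according as its lowest vertex is black or white. Each horizontal edge $e$ then moves $n_e$ colors from the site of its black end to the site of its white end, and $\mathcal C$ counts the ways of making these moves.

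Sites that do not meet the current row are full or empty. Such a site can be exchanged with a neighbor by a move that can be made in exactly one way. Inserting such exchanges, we obtain a sequence of moves between consecutive sites which begins and ends in the state $\omega$ with all the full sites first and the others empty.

Let $v=e^{\pi i/(n+1)}$ and $[k]=(v^k-v^{-k})/(v-v^{-1})$. For a single color, let $e_j$ move it from site $j+1$ to site $j$, let $f_j$ be the transpose, and let $h_j$ be the occupancy of $j$ minus that of $j+1$. On $n$ colors put
\[
E_j=\sum v^{h_j/2}\otimes\dots\otimes v^{h_j/2}\otimes e_j\otimes v^{-h_j/2}\otimes\dots\otimes v^{-h_j/2},
\]
and define $F_j$ from $f_j$ in the same way. This is the usual quantum group coproduct. On states with $k_j$ colors at site $j$,
\begin{equation}\label{comm}
E_jF_l-F_lE_j=\delta_{jl}[k_j-k_{j+1}],
\end{equation}
since the terms involving two colors cancel and the others telescope. The summands of $E_j$ commute up to $v^{\pm2}$, so $E_j^k/[k]!$ has one entry of modulus $1$ for each way of moving $k$ colors. The same holds for $F_j$. Our sequence of moves thus gives a word $\mathcal W$ in these divided powers with $|\langle\omega,\mathcal W\omega\rangle|\le\mathcal C$.

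This matrix entry is determined by \eqref{comm} and $E_j\omega=0$, as one sees by moving each $E_j$ to the right. So we may compute it in another representation. Take as basis the vectors $(k_j)$ with $0\le k_j\le n$. Let $E_j$ move one unit from $j+1$ to $j$ with coefficient $\sqrt{[k_j+1][k_{j+1}]}$, and let $F_j$ be its transpose. Since $[0]=[n+1]=0$, these operators are well defined and satisfy \eqref{comm} and $E_j\omega=0$.

In this representation, a move of $k$ units from a site holding $l$ to one holding $l'$ has coefficient
\[
\left(\frac{[l]!}{[k]!\,[l-k]!}\cdot\frac{[l'+k]!}{[k]!\,[l']!}\right)^{1/2}.
\]
As $[k]!\,[n-k]!=[n]!$, each exchange contributes $1$. The other factors, grouped by vertices $u$, give
\[
\mathcal C\ge\prod_u\Bigl([n]!\Big/\prod_{e\ni u}[n_e]!\Bigr)^{1/2}=\exp\Bigl(n\sum_e\Lambda(q_e)+o(n)\Bigr).
\]
Now let $n\to\infty$.
\end{proof}

For numbers $q\ge0$ at the corners of a cell, with sum at most $1$ along each side, put
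\[
S(q)=\tfrac12\sum_{\text{sides}}\bigl(\Lambda(q')+\Lambda(q'')+\Lambda(1-q'-q'')\bigr),
\]
where $q',q''$ are the values at the ends of the side. Each summand is $1/\pi$ times the volume of an ideal tetrahedron, so $S$ is concave and non-negative. A real admissible lattice function extending $b$ prescribes the side sums in every cell, through \eqref{incr}. Corner values with these sums exist, and any choice of them is a fractional matching. The third terms cancel between neighboring cells, so
\begin{equation}\label{lower}
\log Z(\Omega,b)\ge\sum_{\text{cells}}S(q).
\end{equation}

\section{Proof of the Variational Principle}\label{proofsec}

Let $h$ be as in Proposition~\ref{key}, normalized so that $|h|\ls L^2$. By that proposition and Corollary~\ref{stable}, Theorem~\ref{cells} will follow from
\begin{equation}\label{goal}
\log Z(\Omega,b)\ge E(h)-CL\log L.
\end{equation}

\subsection{Smoothing}
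Let $p=(1-L^{-2})\nabla h$ on $\Omega$ and $p=0$ elsewhere. Let $k$ be the probability density proportional to $e^{-(|x|+|t|)/\rho}$, with $\rho$ a large absolute constant. Take $\ell'=\lceil C\log L\rceil$ with $C$ large, and let $k'$ be $k$ conditioned on $|z|\le\ell'/2$. Let $\Omega'$ be the union of the squares of the grid $\ell'\Z^2$ that lie in $\Omega\cap\{d\ge\ell'\}$. It has perimeter $O(L)$, its boundary lies within $O(\ell')$ of $\p\Omega$, and so \eqref{inty} holds for $\Omega'$ as well.

Near $\Omega'$ the function $f=(1-L^{-2})k'*h$ is admissible, with $|f-h|\ls1$ and $\nabla f=k*p+O(L^{-10})$. Let $P(z)$, $\Delta_1(z)$, $\Delta_2(z)$ be the averages of $k*p$, $|\p_tk*p_1|$, $|\p_xk*p_2|$ over the unit square centered at $z$. Since $|\nabla k|\ls k/\rho$,
\begin{equation}\label{slow}
|\nabla k*p_i|\ls c_i(k*p)/\rho .
\end{equation}
Near $\Omega'$, both $\p_tk*p_1$ and $\p_xk*p_2$ equal $f_{xt}+O(L^{-10})$, and $m(P)\gs L^{-2}$. So there $\Delta:=\Delta_1+\Delta_2+L^{-10}\ls m(P)/\rho$, and hence $\Delta^2/m(P)\ls y+\Delta^2/(m(P)+y)$. The Cauchy--Schwarz inequality, the concavity of $m$, and \eqref{mixed} now give
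\begin{equation}\label{Delta}
\int_{\Omega'}\frac{\Delta^2}{m(P)}+\int_{\R^2}\sum_i\frac{\Delta_i^2}{c_i(P)}\ls L\log L .
\end{equation}
Here the complement of $\Omega'$ contributes $O(L\ell')$, because the integrand is bounded and decays exponentially away from $\Omega$.

\subsection{Expansion in one cell}
For $w\in[-\frac12,\frac12]^2$, sample $f(\cdot+w)$ at the lattice points of $\Omega'$. Consider the cell with center $z-w$, and let $q^0$ be the corner values \eqref{flat} for the tilt $P(z)$. The sampled side sums are within $O(\Delta)$ of those of $q^0$, so we can realize them by a $q$ with $|q-q^0|\ls\Delta$. For large $\rho$, both $q$ and $2q^0-q$ stay at distance $\gs m(P)$ from the boundary of the domain of $S$.

By \eqref{flat}, the partial derivatives of $S$ at $q^0$ are $\frac12(\mp B_1\mp B_2+\log2)$. Thus
\begin{equation}\label{taylor}
S(q)=\ent(P)-B(P)\cdot r+\tfrac12\log2\cdot\Bigl(\sum q-1\Bigr)+O\bigl(\Delta^2/m(P)+L^{-9}\bigr).
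\end{equation}
Here $r_1(z)$ is the mean of $k*p_1$ on the horizontal sides of the unit square at $z$, minus $P_1(z)$, and $r_2$ is defined likewise with the vertical sides. The terms $\sum q-1$ telescope along columns, with total $O(L)$.

The linear term is paid for by the entropy gained in smoothing. Indeed $P'=P-\rho^2\p_t^2P$ is an average of translates of $p$. Concavity and an integration by parts give
\[
\rho^2\int_{\R^2}A(P)\p_tP\cdot\p_tP\le\int_{\R^2}\bigl(\ent(P)-\ent(P')\bigr)\le\int_{\R^2}\bigl(\ent(P)-\ent(p)\bigr)=:\mathcal G,
\]
and similarly for $\p_x$. The error formula for the trapezoid rule shows that $r_1=\p_tj$ with $|j|\le\Delta_1$. By \eqref{hess}, $|\p_tB_1(P)|^2\ls c_1^{-1}A\p_tP\cdot\p_tP$. Integrating by parts, and treating $r_2$ in the same way, we get
\[
\Bigl|\int_{\R^2}B(P)\cdot r\Bigr|\le\mathcal G+C\int_{\R^2}\sum_i\frac{\Delta_i^2}{c_i(P)}.
\]
The function $B(P)\cdot r$ is bounded, by \eqref{slow}, so replacing $\R^2$ by $\Omega'$ here and in $\mathcal G$ costs $O(L\ell')$. Averaging \eqref{taylor} over $w$ and using \eqref{Delta}, we find a $w$ for which
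\[
\sum_{\text{cells of }\Omega'}S(q)\ge E(h)-CL\log L .
\]

\subsection{Boundary conditions}
Truncate $h$ between the extremal extensions of $b$, to get a lattice function $h_0=h+O(1)$ that extends $b$. On $\Omega'$, replace it by $f(\cdot+w)$ truncated between the extremal extensions of $h_0|_{\p\Omega'}$. On any cell affected by this last truncation, $f(\cdot+w)$ is within $O(1)$ of one of these extensions.

Since $S$ is concave and $S(2q^0-q)\ge0$, the term lost in such a cell is $S(q)\le2\ent(P)$. By \eqref{slow} and concavity, this is at most a constant times the integral of $\ent(\nabla f(\cdot+w))$ over the cell. Lemma~\ref{extreme} bounds the total loss by $CL\log L$. All new terms are non-negative, so \eqref{lower} gives \eqref{goal}. \qed

\section{The PDE}\label{pdesec}

\subsection{A regularized maximizer}
Let $H$ be the average of the height functions counted by $Z(\Omega,b)$, normalized so that $|H|\ls L^2$, and put $H'=(1-L^{-2})H$. We add to the entropy a logarithmic barrier of strength $y$, and smooth the result. For $\eps>0$ and $u\in\R^2$, define $p$ in the interior of $Q$ by $u_i=p_i+\eps\tan\pi p_i$, and set
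\[
\Phi(z,u)=-\ent(p)+y\sum_i\Bigl(-\log c_i+\frac{\pi\eps}2\tan^2\pi p_i\Bigr).
\]
Below, $o(1)$ refers to $\eps\to0$ with $\Omega$ fixed, and is uniform in $z$ and $u$. Put
\[
f_i=\frac{\p p_i}{\p u_i}=\frac{c_i^2}{c_i^2+\pi\eps},\qquad \mu_i=\frac{c_i}{\sqrt{f_i}},\qquad\mu=\frac{c_1c_2}s\approx m,\qquad X_y=\frac{\mu X}{\mu+\pi y}.
\]
Since $(1-f_i)c_i\log(2/c_i)=o(1)$, differentiation and \eqref{hess} give
\begin{gather}
\Xi_i:=\Phi_{u_i}=f_iB_i+\pi y\tan\pi p_i=B_i+(\pi+o(1))\,y\tan\pi p_i,\label{force}\\
\bigl(\mu_i\mu_j\Phi_{u_iu_j}\bigr)=\pi(\mu+\pi y)\begin{pmatrix}1&-X_y\\-X_y&1\end{pmatrix}+o(1).\label{scaled}
\end{gather}
So for small $\eps$ the integrand is smooth and uniformly convex, with bounded Hessian. The minimizer $h_\eps$ of $\int_\Omega\Phi(z,\nabla h_\eps)$ with boundary values $H'$ is therefore smooth in the interior, by De Giorgi--Nash and Schauder theory \cite{GT}. In this section $p=p(\nabla h_\eps)$.

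The minima are bounded, so $\nabla h_\eps-p\to0$ in $L^2$. Along a subsequence, $p$ converges weakly to $\nabla h$, where $h$ is admissible with boundary values $H'$. Let $I$ be the minimum of $\int(-\ent-y\log c_1c_2)$ over such functions. Testing with them shows that the minima above have upper limit at most $I$. By convexity, the same integral evaluated at $p$ has lower limit at least $I$. Hence
\begin{equation}\label{excess}
\eps\int_\Omega m^{-2}\to0.
\end{equation}

Since $\Xi\cdot(\nabla h_\eps-p)\ge0$, the Euler--Lagrange equation gives
\begin{equation}\label{VI}
\int_\Omega\Xi\cdot(\nabla g-p)\ge0
\end{equation}
for every admissible $g$ with boundary values $H'$. For $q\in Q$, let $\bar q_i$ be the distance from $q_i$ to the endpoint of $[-\frac12,\frac12]$ nearer to $p_i$. By \eqref{force},
\begin{equation}\label{barrier}
-(\Xi-B)\cdot(q-p)\ge C^{-1}y\sum_i\bar q_i/c_i-Cy .
\end{equation}
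Combine these with $\ent(q)\le\ent(p)-B\cdot(q-p)$ at $q=\nabla g$. For $g=H'$ we have $\bar q_i\gs L^{-2}$. We obtain
\begin{equation}\label{almostmax}
V(H')\le\int_\Omega\ent(p)+CL\log L,\qquad\int_\Omega m^{-1}\ls L^5 .
\end{equation}

\subsection{Second derivatives}
Fix a small absolute constant $\delta>0$, to be chosen in Lemma~\ref{tangent}. Put
\[
J^2=|\det D^2h_\eps|+\frac{y^2s^2}{f_1f_2},\qquad\hat J=\sqrt{f_1f_2}\,J,\qquad\varrho=\log\frac{c_1}{c_2}.
\]

\begin{lem}\label{pointwise}
For small $\eps$ we have $\det D^2h_\eps\le Cy^2s^2/(f_1f_2)$ and $(h_\eps)_{xt}^2\ls(m+y)J^2/y$. Moreover,
\begin{align*}
a|\nabla\varrho|+\eta_2|\nabla p_1|+\eta_1|\nabla p_2|+|\p_xp_2|&\ls\hat J/s&&\text{where }m\ge\delta y,\\
|\nabla p_i|/c_i\ls\hat J/m\quad\text{and}\quad|\p_xp_2|&\ls J&&\text{where }m<\delta y.
\end{align*}
\end{lem}

\begin{proof}
Let $U_1=(h_\eps)_{xx}\mu_2/\mu_1$, $U_2=(h_\eps)_{tt}\mu_1/\mu_2$, and $W=(h_\eps)_{xt}$. Let $s_y^2=1-X_y^2$, so that $s_y^2\approx s^2+y/(m+y)$. The Euler--Lagrange equation reads $\sum\Phi_{u_iu_j}\p_i\p_jh_\eps=O(y^2/m)$. By \eqref{scaled}, the quantity $e=(U_1+U_2)/2-X_yW$ satisfies
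\[
|e|\ls s_y^2\,ys/\sqrt{f_1f_2}+o(1)(|U_1|+|U_2|+|W|).
\]
Now $-\det D^2h_\eps=s_y^2W^2+\frac14(U_1-U_2)^2-2X_yWe-e^2$. The $o(1)$ term can be absorbed, since $s_y^2\gs\min y>0$. This gives the bound on the determinant, together with
\[
|U_1-U_2|+|e|\ls J,\qquad|U_1|+|U_2|+|W|\ls J/s_y .
\]
In particular $W^2\ls(m+y)J^2/y$.

If $m\ge\delta y$, then $f_i=1+o(1)$, and the bounds on $\nabla p$ follow at once. Up to a negligible error, $\p_x\varrho=-\pi(s_1U_1-s_2W)/c_2$. This is $O(J/c_2)$, because $|s_1X_y-s_2|\ls s_y^2$. Likewise $\p_t\varrho=O(J/c_1)$.

If $m<\delta y$, then $s_y\approx1$. We have $\p_xp_1/c_1=\sqrt{f_1f_2}\,U_1/c_2$ and $\p_tp_1/c_1=f_1W/c_1$, with $f_1/c_1\le\sqrt{f_1f_2}/m$. The formulas for $p_2$ are symmetric.
\end{proof}

\begin{lem}\label{saddle}
Let $\mathcal B$ be the disk of radius $d(z)/4$ about a point $z\in\Omega$ with $d(z)\ge\frac12$. For small $\eps$ and $0<\gamma\le\frac12$,
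\[
\int_{\mathcal B}J^2\ls1,\qquad\int_{\mathcal B}s^{\gamma-2}\hat J^2\ls\gamma^{-2}.
\]
\end{lem}

\begin{proof}
Let $\psi$ be a cutoff equal to $1$ on $2\mathcal B$ and supported in $3\mathcal B$. The Hessian determinant is a second-order divergence of a quadratic form in the gradient, so
\[
\Bigl|\int\psi\det D^2h_\eps\Bigr|\ls\int|D^2\psi|\,|\nabla h_\eps|^2\ls1.
\]
Also $y^2s^2/(f_1f_2)\ls y^2(1+\eps/m^2)$, whose integral over $3\mathcal B$ is $O(1)$ by \eqref{excess}. This function dominates the positive part of the determinant. Hence $\int_{2\mathcal B}J^2\ls1$.

Near one corner of $Q$, let $(r,\vartheta)$ be the polar coordinates of $(c_1,c_2)$, so that $r\approx s$. Consider the form $\chi(r)r^\gamma d\vartheta$, where $\chi=1$ for $r\le\frac14$ and $\chi=0$ for $r\ge\frac12$. Its exterior derivative is $\pm\pi^2|s_1s_2|(\chi r^\gamma)'r^{-1}dp_1\wedge dp_2$. The Jacobian of $p$ is $f_1f_2\det D^2h_\eps=-\hat J^2+O(y^2s^2)$, and Lemma~\ref{pointwise} gives $|\nabla\vartheta|\ls a|\nabla\varrho|\ls\hat J/s$.

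Pull the form back by $p$ and apply Stokes' theorem, with a cutoff $\phi^2$ equal to $1$ on $\mathcal B$ and supported in $2\mathcal B$. Summing over the four corners gives
\[
\gamma\int\phi^2s^{\gamma-2}\hat J^2\ls\int\phi^2(J^2+y^2)+\int\phi\,|\nabla\phi|\,s^{\gamma-1}\hat J.
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{A modified tilt}
The weight $s^\gamma$ in Lemma~\ref{saddle} degenerates at the corners of $Q$. To compensate, we push tilts that are already very near $\p Q$ nearer still. Let $\tilde p_i$ have the sign of $p_i$ and satisfy
\[
\tilde c_i=c_i\min\bigl(1,c_i/(\delta y)\bigr).
\]
A tilde will indicate a quantity computed from $\tilde p$. Let $T_B(q)=N(B)-B\cdot q$; when $B=B(p)$, this is the tangent plane to $\ent$ at $p$. The barrier pays for the modification.

\begin{lem}\label{tangent}
If $\delta$ is small, then $T_{\tilde B}(q)\le\ent(p)-\Xi\cdot(q-p)+Cy$ for all $q\in Q$.
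\end{lem}

\begin{proof}
The gradient of $T_{B(p)}(q)$ in $p$ is $-A(q-p)$, where $A_{ii}\ls1/c_i$ and $|A_{12}|\ls1/(c_1+c_2)$. Move one coordinate at a time, each through a distance $O(\delta y)$. Let $c_j'\in\{c_j,\tilde c_j\}$ belong to the coordinate held fixed. Moving coordinate $i$ increases $T$ by at most a constant times
\[
\bar q_i\log\frac{c_i}{\tilde c_i}+(\bar q_j+c_j')\log\Bigl(1+\frac{\delta y}{c_j'}\Bigr)\ls\delta y\Bigl(\frac{\bar q_1}{c_1}+\frac{\bar q_2}{c_2}+1\Bigr).
\]
Now use \eqref{barrier}.
\end{proof}

For any locally Lipschitz field $p$ of interior tilts, define
\[
\Gamma=(\eta_1,\eta_2,\tanh B_1,\tanh B_2),\qquad G=|\nabla\Gamma|+\eta_2|\p_xp|,
\]
and, with $\ell=\log L$,
\[
\mathcal E(p)=\int_{\Omega\cap\{d\ge\ell\}}\frac{G^{4/3}}{(a+y)^{1/3}}.
\]

\begin{lem}\label{energy}
For small $\eps$, $\mathcal E(\tilde p)\ls L\log L$.
\end{lem}

\begin{proof}
We have $d\eta_1=\eta_1\eta_2^2\,d\varrho+\eta_1^3c_2\,dc_2$, and similarly for $\eta_2$. So every field satisfies $|\nabla\Gamma|\ls a|\nabla\varrho|+\eta_2|\nabla p_1|+\eta_1|\nabla p_2|$. Lemma~\ref{pointwise} then gives $\tilde G\ls\hat J/s$ where $m\ge\delta y$, and there $\tilde a\gs y/s$. Where $m<\delta y$ it gives $|\nabla\tilde p_i|/\tilde c_i\ls\hat J/m$, and so
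\[
\tilde G\ls J+\tilde a\hat J/m,\qquad\tilde a\approx\frac{m^2}{s\min(s,y)}.
\]
Apply Young's inequality $G^{4/3}w^{-1/3}\le y+G^2(wy)^{-1/2}$ to each of these terms, except to $\tilde a\hat J/m$ when $s<y$, which we estimate directly. The result is
\[
\frac{\tilde G^{4/3}}{(\tilde a+y)^{1/3}}\ls y+\frac{J^2+s^{-3/2}\hat J^2}y+\Bigl(\frac{\hat J}s\Bigr)^{4/3}.
\]
By Lemma~\ref{saddle} with $\gamma=\frac12$, the first two terms have integral $\ls\int y$. For the last, take $\gamma=1/\ell$. Then $s^{-2\gamma}\ls1+L^{-5}/m$, and $\int_{d\ge\ell/2}d^{-4/3}\ls L\ell^{-1/3}$. H\"older's inequality, Lemma~\ref{saddle}, and \eqref{almostmax} give
\[
\int_{d\ge\ell}\Bigl(\frac{\hat J}s\Bigr)^{4/3}\le\Bigl(\int_{d\ge\ell}d^{2/3}s^{\gamma-2}\hat J^2\Bigr)^{2/3}\Bigl(\int_{d\ge\ell}d^{-4/3}s^{-2\gamma}\Bigr)^{1/3}\ls\ell^{4/3}L\ell^{-1/3}.\qedhere
\]
\end{proof}

\section{Determinants}\label{detsec}

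This section proves an upper bound that holds for any trial field.

\begin{prop}\label{upper}
For every locally Lipschitz field $p$ of interior tilts,
\[
\log Z(\Omega,b)\le\int_\Omega T_{B(p)}(\nabla H')+C\bigl(L\log L+\mathcal E(p)\bigr).
\]
\end{prop}

\subsection{The transfer matrix of a row}
Let $B^*$ be a bounded vector field on $\Omega$. On a cell, with local coordinates in $[0,1]^2$, put
\[
\phi_T=\int tB_1^*,\quad\phi_B=-\int(1-t)B_1^*,\quad\phi_R=\int xB_2^*,\quad\phi_L=-\int(1-x)B_2^*.
\]
Let $\sigma$ be the sum of these four numbers. The mean of $B^*$ on the cell is $(\zeta,\xi)=(\phi_T-\phi_B,\phi_R-\phi_L)$. For $0<\theta\le\pi/2$ set
\begin{gather*}
W=\cosh\xi\,\sinh(\zeta+i\theta),\qquad\bar X=\sinh\xi\,\sinh(\zeta+i\theta),\\
M=\begin{pmatrix}W-\sinh\sigma&\bar X+\cosh\sigma\\ \bar X-\cosh\sigma&W+\sinh\sigma\end{pmatrix}.
\end{gather*}
The eigenvalues of $M$ are $\lambda_\pm=W\pm\sqrt{\bar X^2-1}$, labelled so that $|\lambda_+|\ge|\lambda_-|$. Their product is $\cosh^2(\zeta+i\theta)$. By Jensen's formula, $\log|\lambda_+|$ is the mean over $k$ of $\log|2W-2\cosh(\zeta+i\theta)\cos k|$. Writing $\av$ for the mean over $\theta$, we get from \eqref{ronkin}
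\begin{equation}\label{local}
\tfrac12\av\log|2\lambda_+|=N(\zeta,\xi)\le\int_{\text{cell}}N(B^*).
\end{equation}

\begin{lem}\label{rows}
Summing over the maximal horizontal runs of cells $1,\dots,n$ in $\Omega$,
\[
\log Z(\Omega,b)+\int_\Omega B^*\cdot\nabla H\le\sum_{\text{runs}}\Bigl(C+\tfrac12\av\log\|2M_n\cdots2M_1\|\Bigr).
\]
\end{lem}

\begin{proof}
Give each cell the weight $\exp\sum\phi\,(u-\frac12)$, the sum being over its sides. By \eqref{incr} and Jensen's inequality, the left side is at most the logarithm of the weighted partition function. That is in turn at most the product of the $\ell^2$ operator norms of the transfer matrices of the runs, which act from subsets of bottom sides to subsets of top sides.

Remove the factor $e^{-\sigma/2}$ from each cell, so that a domino has weight $e^{\phi+\phi'}$. Let $A_0$ and $A_1$ be the weighted adjacency matrices from the vertical sides used by a run to its bottom and top sides. They are bidiagonal, so their minors count matchings. Change the sign of every other column of $A_1$. By Laplace expansion, the entries of the transfer matrix are then the coordinates of $\bigwedge_j(A_0e_j\oplus A_1e_j)$, up to a sign that depends only on the number of bottom sides used.

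By a change of basis of determinant $\pm1$ we can make the columns of both matrices orthogonal, say with lengths $\alpha_j$ and $\beta_j$. The norm is then $\prod\max(\alpha_j,\beta_j)$, whose logarithm is
\[
\tfrac12\av\log\bigl|\det(A_1^{\mathsf T}A_1-e^{-2i\theta}A_0^{\mathsf T}A_0)\bigr|.
\]
This matrix is tridiagonal. Cell $j$ adds to it the $2\times2$ block
\[
2e^{\sigma-i\theta}\begin{pmatrix}e^{-\xi}\sinh(\zeta+i\theta)&-\cosh(\zeta+i\theta)\\-\cosh(\zeta+i\theta)&e^{\xi}\sinh(\zeta+i\theta)\end{pmatrix}.
\]
Consider the pair of determinants without and with the last vertical side. After a constant diagonal conjugation, adding a cell multiplies this pair by
\[
2e^{\sigma-i\theta}\begin{pmatrix}e^{-\xi}\sinh(\zeta+i\theta)&e^{-\sigma}\\-e^{\sigma}&e^{\xi}\sinh(\zeta+i\theta)\end{pmatrix}.
\]
Conjugation by a rotation through $45^\circ$ turns this into $2e^{\sigma-i\theta}M$. The factor $e^\sigma$ cancels the one that we removed.
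\end{proof}

\subsection{Eigenvalues and norms}
We now choose norms in which each $M$ is nearly normal. At a point of $\Omega$, with $B=B(p)$, put
\[
X_\theta=\sinh B_2\sinh(B_1+i\theta)=X\cos\theta+i\frac{s_2}{\eta_2}\sin\theta,\qquad\kappa=\frac14\log\Bigl|\frac{X_\theta+1}{X_\theta-1}\Bigr|.
\]
Let $\tau=\theta/\eta_2$ and $w(\tau)=\min(\tau^{-1/2},\tau^{-1})$. The smaller of $|X_\theta\pm1|$ is $\gs s^2+\tau$, and the larger is $\approx1+\tau$. Also $|\p_xX|\ls s|\p_xp|$, so $|\p_xX_\theta|\ls(s+\tau)G/\eta_2$. Consequently
\begin{equation}\label{kappa}
|\kappa|\ls w(\tau),\qquad e^{2|\kappa|}\ls1+\tau^{-1/2},\qquad|\p_x\kappa|\ls w(\tau)\,G/\eta_2 .
\end{equation}

Fix a point $z_0$ in a cell $\square$, and let $z_1=z_0+(1,0)$. Let $\kappa,\kappa'$ be the values at $z_0,z_1$. Let $0<D\le1$, and suppose that either $D=1$ or
\begin{equation}\label{Ddef}
D\ge\|\Gamma-\Gamma(z_0)\|_{L^{4/3}(\square)}+\int_{[z_0,z_1]}G.
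\end{equation}
Put $\hat\eta_i=\min(1,\eta_i(z_0)+D)$. On $\square$, let $B_i^*$ be $B_i$ truncated to the interval where $\cosh\le2/\hat\eta_i$. Form $M$ from this field, and put
\[
M'=\operatorname{diag}(e^{-\kappa'},e^{\kappa'})\,M\,\operatorname{diag}(e^{\kappa},e^{-\kappa}).
\]

\begin{lem}\label{cell}
Both $\av\log(\|M'\|/|\lambda_+|)$ and $\int_\square\max_{q\in Q}\bigl(T_{B^*}(q)-T_B(q)\bigr)$ are at most $CD^{4/3}(a(z_0)+D)^{-1/3}$.
\end{lem}

\begin{proof}
Note that $\hat\eta_1\hat\eta_2\approx a(z_0)+D$, and put $Y=D/(\hat\eta_1\hat\eta_2)\ls1$.

We begin with the second claim. Since $\frac12-|\p N/\p B_i|\ls1/\cosh B_i$, truncating $B_i$ raises $T$ by $O(\hat\eta_i)$. It acts only where $\eta_i<\hat\eta_i/2$, and this set has measure $\ls(D/\hat\eta_i)^{4/3}$. The claim follows.

Next we estimate the parameters of $M$. The point $(\tanh B_i,\eta_i)$ moves on a semicircle with speed $1/\cosh B_i$. Hence $|B_i^*-B_i^*(z_0)|\ls|\Gamma-\Gamma(z_0)|/\hat\eta_i$, and
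\[
|\zeta-B_1^*(z_0)|\ls D/\hat\eta_1,\qquad|\xi-B_2^*(z_0)|\ls D/\hat\eta_2,\qquad|\sigma|\ls Y.
\]
All points $B$ of the segment from $B^*(z_0)$ to $(\zeta,\xi)$ therefore satisfy $\cosh B_i\approx1/\hat\eta_i$, $|\sinh B_1|\ls\hat\eta_2/\hat\eta_1$, and $|\sinh B_2|\ls\hat\eta_1/\hat\eta_2$. With $\hat\tau=\theta/\hat\eta_2$ and $X_\theta=X_\theta(z_0)$, we claim that
\begin{equation}\label{two}
|\bar X-X_\theta|\ls Y(1+|X_\theta|),\qquad|\kappa-\kappa'|\ls r:=Y\hat\eta_1w(\hat\tau).
\end{equation}
Here $1+|X_\theta|\gs1+\hat\tau$. If $D\le\min_i\eta_i(z_0)$, then $B^*(z_0)=B(z_0)$, and the first bound follows by differentiating along the segment. Otherwise $Y\approx1$, and it follows from $|\bar X|\ls1+\hat\tau$. If $D\le\eta_2(z_0)/2$, then $\eta_2\approx\hat\eta_2$ on $[z_0,z_1]$, and the second bound follows from the last part of \eqref{kappa}. Otherwise $Y\hat\eta_1\approx1$, and it follows from the first part, since $\eta_2\le\hat\eta_2$ at $z_0$ and $z_1$.

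The eigenvalues satisfy
\begin{equation}\label{gap}
|\lambda_+|\gs(1+\hat\tau)/\hat\eta_1,\qquad g:=1-|\lambda_-/\lambda_+|\gs\hat\eta_1\min(1,\hat\tau).
\end{equation}
The first bound holds because $|\lambda_+|\ge\max(|W|,|\cosh(\zeta+i\theta)|)$ and $\max\hat\eta_i\approx1$. For the second, write $|\lambda_+/\lambda_-|=e^{2\beta}$. Then $\cosh\xi\tanh(\zeta+i\theta)$ lies on the ellipse with semi-axes $\cosh\beta$ and $\sinh\beta$. So $\beta$ is at least its value at $\xi=0$, where $e^{2\beta}=(\cosh\zeta+\sin\theta)/(\cosh\zeta-\sin\theta)$. This gives $\beta\gs\hat\eta_1\theta$, which suffices if $\hat\eta_2\approx1$ or $\theta\ge\pi/4$. In the remaining case $\hat\eta_1\approx1$, and $\sinh\beta\ge\cosh\xi\operatorname{Im}\tanh(\zeta+i\theta)\gs\hat\tau$.

Let $\nu^2=\sum|M'_{ij}|^2-|\lambda_+|^2-|\lambda_-|^2$. The singular values of $M'$ have sum and difference $\sqrt{(|\lambda_+|\pm|\lambda_-|)^2+\nu^2}$, so
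\[
\|M'\|\le|\lambda_+|+\min\bigl(\nu,\ \nu^2/(g|\lambda_+|)\bigr).
\]
Since $|\lambda_+|^2+|\lambda_-|^2=2|W|^2+2|\bar X^2-1|$, we have
\[
\nu^2\le(|M'_{11}|-|M'_{22}|)^2+(|M'_{12}|-|M'_{21}|)^2+4\sinh^2\sigma .
\]
Suppose first that $\kappa'=\kappa$. Then the middle term vanishes when $(\bar X,\cosh\sigma)$ is a complex multiple of $(X_\theta,1)$. By \eqref{two}, it is within $O(Y)$ of such a multiple. More generally, for $|\kappa-\kappa'|\le1$ we obtain
\[
\nu\ls|\lambda_+|\,|\kappa-\kappa'|+Ye^{2|\kappa|}\ls r|\lambda_+|,
\]
by \eqref{kappa}, \eqref{two}, and \eqref{gap}. Thus $\log(\|M'\|/|\lambda_+|)\ls\min(r,r^2/g)$. This holds also for $|\kappa-\kappa'|>1$: in that case $r\gs1$, and replacing $\kappa'$ by $\kappa$ changes the norm by a factor at most $e^{|\kappa-\kappa'|}$. Finally,
\[
\av\min(r,r^2/g)\ls\hat\eta_1\hat\eta_2\int_0^\infty\min(Y\tau^{-1/2},Y^2\tau^{-2})\,d\tau\ls\hat\eta_1\hat\eta_2Y^{4/3}.\qedhere
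\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper}]
Choose $z_0$ at the same uniformly random position in every cell. On the $O(L\ell)$ cells within $\ell+3$ of $\p\Omega$, take $D=1$. In the last cell of a run, take $\kappa'=\kappa$. On all other cells, let $D$ be $y$ plus the right side of \eqref{Ddef}, or $1$ if that is smaller.

The diagonal factors in the matrices $M'$ cancel along a run, except at its ends, where $\av|\kappa|\ls1$. There are $O(L)$ runs. Lemma~\ref{rows}, Lemma~\ref{cell}, and \eqref{local} give
\[
\log Z(\Omega,b)\le\int_\Omega T_{B^*}(\nabla H)+CL+C\sum_{\text{cells}}\frac{D^{4/3}}{(a(z_0)+D)^{1/3}} .
\]
Since $N\ge0$, we have $(1-L^{-2})T_{B^*}(\nabla H)\le T_{B^*}(\nabla H')$. As $\log Z\ls L^2$, we may replace $H$ by $H'$. By Lemma~\ref{cell} we may then replace $B^*$ by $B$.

It remains to average the sum over $z_0$. On a cell away from the boundary, $a(z_0)+D$ dominates both the mean of $a+y$ on $\square$ and its maximum on $[z_0,z_1]$. By the Sobolev--Poincar\'e inequality, the mean over $z_0$ of $\|\Gamma-\Gamma(z_0)\|_{4/3}^{4/3}$ is $\ls(\int_\square G)^{4/3}$. Apply H\"older's inequality on $\square$ and on $[z_0,z_1]$. This bounds the mean of the summand by a constant times the integral of $y+G^{4/3}(a+y)^{-1/3}$ over $\square$ and its right neighbor. Now use \eqref{inty}.
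\end{proof}

\subsection{Proof of Proposition~\ref{key}}
Return to $p$, $\tilde p$, and $h$ from Section~\ref{pdesec}, and apply Proposition~\ref{upper} to $\tilde p$. Lemmas~\ref{tangent} and~\ref{energy}, with \eqref{VI} for $g=H'$, give
\[
\log Z(\Omega,b)\le\int_\Omega\ent(p)+CL\log L.
\]
By \eqref{almostmax}, the same bound holds for $V(h)=V(H')$. Lemmas~\ref{pointwise} and~\ref{saddle} give
\[
\int_{d>1}\frac{(h_\eps)_{xt}^2}{m(p)+y}\ls\int_{d>1}\frac{J^2}y\ls L\log L .
\]
Let $\eps\to0$. The function $\ent$ is concave, and $(v,p)\mapsto v^2/(m(p)+y)$ is convex. So all three inequalities pass to the weak limit $h$. \qed

\section{Conjectures and Open Problems}

The example that makes Theorem~\ref{main} sharp exploits the fact that the continuum problem sees the boundary heights only to within $O(1)$. A variational problem on the lattice does not have this defect. Proposition~\ref{lob} and the construction in Section~\ref{proofsec} show that
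\[
0\le\log Z(R)-\max_q\sum_e\Lambda(q_e)\le CL\log L,
\]
where $q$ ranges over the fractional tilings of $R$. We do not know whether the logarithm is needed here.

\begin{conj}
This difference is $O(L)$.
\end{conj}

One may ask the same question for regions with arbitrarily many holes, with $L$ the total perimeter. Our argument does not cover them, since \eqref{inty} can then fail.

\end{document}
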